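\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumitem}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=\normalfont(\alph*),leftmargin=*}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Auth}{\operatorname{Aut}_{\mathrm{hol}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
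\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{constr}[thm]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title{Affine surfaces with transcendental automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a normal affine surface with infinite fundamental group at infinity has a non-algebraic holomorphic automorphism if and only if it has a $\C^1$- or $\C^*$-fibration over an affine curve. If there is no such fibration, then every biholomorphism onto it from an affine surface is algebraic. The criterion can be read from the graph of the boundary. In particular, the holomorphic automorphism group of a smooth affine surface which is factorial, or has non-negative Kodaira dimension, is either finite or infinite-dimensional. The proof rests on a big Picard theorem for injective holomorphic curves, valid in surfaces which need not be hyperbolic. We also classify up to a biholomorphism the smooth factorial affine surfaces of Kodaira dimension zero with trivial units, answering a question of Pe{\l}ka and Ra\'zny.
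\end{abstract}

\maketitle

All varieties in this article are defined over $\C$.

\section{Introduction}

An affine surface $S$ has two automorphism groups, the algebraic one $\Aut(S)$ and the holomorphic one $\Auth(S)$. Let $S$ be smooth, of logarithmic Kodaira dimension $\kappa$. If $\kappa=2$ then the two groups coincide by a theorem of Sakai \cite{Sak}. If $\kappa<2$ they may be very different, as the maps $(x,y)\mapsto(x,y+e^x)$ on $\C^2$ and $(x,y)\mapsto(x,ye^x)$ on $\C^*\times\C^*$ show.

Both maps come from one construction. Call a normal affine surface \emph{fibered} if it has a morphism onto an \emph{affine} curve with general fiber $\C^1$ or $\C^*$. On such a surface one can flow along the fibers for a time given by any holomorphic function on the base. These flows underlie the classification, due to Kaliman, Kutzschebauch and Leuenberger \cite{KKL}, of surfaces which are quasi-homogeneous under complete algebraic vector fields. They also give the large groups found by Pe{\l}ka and Ra\'zny on factorial surfaces with $\kappa=0$ \cite[Theorem 1.6]{PR}. The methods of both articles are algebraic, and they do not apply to arbitrary holomorphic automorphisms.

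We prove that, with three possible exceptional types of boundary, a surface which is not fibered has no transcendental automorphisms at all. Let $D$ be a minimal snc boundary of $S$; see Section \ref{sec:log} for the terminology. We say that $D$ is \emph{stiff} if
\begin{enumerate}[label=(\roman*)]
\item every non-branching rational component of $D$ has negative self-intersection, and
\item every rational component with branching number $3$ which meets at least two twigs of type $[2]$ has self-intersection at most $-2$.
\end{enumerate}
We say that $D$ is \emph{exceptional} if it consists of a rational curve and three admissible twigs with discriminants $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$. In that case the fundamental group at infinity $\pi_1^\infty(S)$ is finite.

\begin{thm}\label{THM}
Let $S$ be a normal affine surface with a minimal boundary $D$ which is not exceptional; this holds, for example, if $\pi_1^\infty(S)$ is infinite. The following are equivalent.
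\begin{enumerate}
\item\label{it:fib} $S$ has no $\C^1$- or $\C^*$-fibration over an affine curve.
\item\label{it:stiff} $D$ is stiff.
\item\label{it:iso} Every biholomorphism $S'\to S$ from an affine surface $S'$ is an algebraic isomorphism.
\item\label{it:aut} $\Auth(S)=\Aut(S)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:smooth}
Let $S$ be a smooth affine surface which has $\kappa\geq0$ or a finite Picard group. If $S$ is fibered then $\Auth(S)$ is infinite-dimensional. Otherwise $\Auth(S)$ is finite, and the complex manifold $S$ has a unique affine algebraic structure. In particular, $S$ has a nonzero complete holomorphic vector field if and only if it has an algebraic one.
\end{cor}

This applies to all smooth factorial affine surfaces and to all complements of plane projective curves.

\begin{ex}\label{ex:dP}
Let $S$ be the complement of an irreducible anticanonical curve $C$ in a smooth del Pezzo surface of degree $d$. If $C$ is nodal, then blowing up the node gives a cycle with self-intersections $-1$ and $d-4$. Hence $\Auth(S)$ is infinite-dimensional for $d\geq4$ and finite for $d\leq3$. The latter surfaces include the smooth character varieties of types $E_6$, $E_7$ and $E_8$, see \cite{EOR}. If $C$ is smooth then $\Auth(S)$ is finite for every $d$.
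\end{ex}

\begin{rem}\leavevmode
\begin{enumerate}
\item The closest earlier work we know is by Nishino and Suzuki \cite{NS}. They list the compact curves which can be cluster sets of a punctured disc avoiding them, and they study essential singularities of isomorphisms and their relation to $\kappa$. Kizuka \cite{Kiz} related transcendental automorphisms of complements of plane curves to pencils with general member $\C^1$ or $\C^*$. Value distribution of arbitrary holomorphic maps cannot give Theorem \ref{THM}: for instance, the complement of a smooth plane cubic is dominated by $\C^2$ \cite{BL}.
\item We do not settle the exceptional case, a typical example of which is $\{x^2+y^3+z^5=1\}$. Our method needs an infinite group of deck transformations at infinity.
\end{enumerate}
\end{rem}

We deduce Theorem \ref{THM} from a statement about a single curve. Say that a loop in a punctured tubular neighborhood $U$ of $D$ is \emph{local} if some positive multiple of it is freely homotopic in $U$ to a loop lying in a small ball centered on $D$.

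\begin{thm}\label{thm:Picard}
Let $(X,D)$ be a completion of a normal affine surface $S$, where $D$ is stiff and not exceptional. Let $c\colon\{0<|\zeta|\leq1\}\to S$ be a proper \emph{injective} holomorphic map. Then $c$ extends to a holomorphic map from the disc to $X$ if and only if the image of a small circle $\{|\zeta|=\epsilon\}$ is local.
\end{thm}

Neither injectivity nor the condition on the loop can be dropped, see Remark \ref{rem:sharp}.

On fibered surfaces the algebraic structure can be far from unique. Let $\cS_0$ be the class of smooth factorial affine surfaces with $\kappa=0$ and trivial units. By \cite[Theorem 1.1]{PR}, it consists of pairwise non-isomorphic surfaces $S_{p_1,p_2}$, indexed by unordered pairs of monic polynomials. The next result answers the question in \cite[Remark 1.5]{PR}.

\begin{thm}\label{thm:S0}
The surfaces $S_{p_1,p_2}$ and $S_{p_1',p_2'}$ are biholomorphic if and only if $\{\deg p_1,\deg p_2\}=\{\deg p_1',\deg p_2'\}$, that is, if and only if they are homeomorphic.
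\end{thm}

We now describe the proof of Theorem \ref{thm:Picard}. A stiff boundary which is not exceptional is of one of three types, which we call hyperbolic, nilpotent and flat. The first one is treated by a classical argument. In the other two, a neighborhood of infinity is, up to a finite cover and an exponentially small error, a quotient of a domain in $\C^2$ by a discrete group $\Gamma$ of affine maps.

We apply Brody's rescaling \cite{Bro} to $c$, and we dilate the domain at the same time. In the limit we get an entire curve, while $\Gamma$ converges to a Lie group $H$. Isolated intersections of curves in a surface survive perturbation. Therefore, the limit curve has no isolated intersection with any of its $H$-translates. (That injectivity can restrict holomorphic discs in dimension two is known from the theory of the Hahn metric, see \cite{Jar}.)

In the nilpotent case no such entire curve exists. In the flat case two families of lines remain. We exclude them by a variant of the Ahlfors--Schwarz lemma \cite{Ahl}, in which injectivity is used a second time to absorb an error term.

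\section{Preliminaries}\label{sec:prelim}

The letters $C$ and $\delta$, when used in estimates, denote positive constants which may change from line to line.

\subsection{Log surfaces}\label{sec:log}

We refer to \cite{Miy} for the theory of open surfaces. A \emph{completion} of a normal affine surface $S$ is a pair $(X,D)$, where $X$ is a normal projective surface, $D$ is an snc divisor in its smooth locus, and $X\setminus D=S$. The \emph{boundary} $D$ is connected and is not negative semidefinite. A $(-1)$-curve in $D$ is \emph{superfluous} if $D$ stays snc after its contraction. We call $D$ \emph{minimal} if it has no such curve; stiff boundaries are minimal by definition.

The \emph{branching number} of a component $B$ is $\beta(B)=B\cdot(D-B)$, and $B$ is \emph{branching} if $\beta(B)\geq3$. We call $B$ \emph{principal} if it is branching or non-rational. By a \emph{twig} we mean a maximal chain of non-principal components which meets the rest of $D$ exactly once. A rational chain $T$ is \emph{admissible} if all its self-intersection numbers are at most $-2$. Its \emph{discriminant} $d(T)$ is the absolute value of the determinant of its intersection matrix. A single $(-2)$-curve is a chain of type $[2]$.

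A \emph{height} is a continuous function $\phi$ on a punctured neighborhood of $D$ such that the ratio of $\phi$ and $-\log\operatorname{dist}(\cdot,D)$ lies between two positive constants. For $f\in\C[S]$ we have $\log|f|\leq C\phi$ near $D$.

\subsection{Fibered surfaces}

The next two lemmas are standard, cf.\ \cite{KKL,FKZ}.

\begin{lem}[shears]\label{lem:shears}
Let $f\colon S\to Q$ be a $\C^1$- or $\C^*$-fibration over an affine curve. There is a complete algebraic vector field $\xi$ on $S$ such that the general fiber of $f$ is an orbit of $\xi$. For every holomorphic function $b$ on $Q$, the map $\Psi_b(a)=\exp(b(f(a))\xi)(a)$ is a holomorphic automorphism of $S$. Some of these are not algebraic.
\end{lem}
\begin{proof}
Over a dense open subset $Q_0\subseteq Q$, the fibration becomes trivial after a cover of degree at most two. The field $\partial_w$, respectively $w\partial_w$, on the fibers descends after multiplication by a suitable function on that cover. Multiply it by a regular function on $Q$ vanishing to a high order on $Q\setminus Q_0$. We get a regular field $\xi$ which vanishes on the remaining fibers. All its trajectories are defined for all complex times, so $\xi$ is complete.

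The inverse of $\Psi_b$ is $\Psi_{-b}$. If $b\neq0$ has infinitely many zeros, then $\Psi_b\neq\mathrm{id}$ fixes infinitely many fibers pointwise, so it is not algebraic.
\end{proof}

\begin{lem}\label{lem:stiff}
If a minimal boundary $D$ of $S$ is not stiff, then $S$ is fibered.
\end{lem}
\begin{proof}
Suppose that (i) fails for a component $B$. Blow up $B^2$ times on $B$ and its proper transforms, choosing a point on the rest of the boundary whenever there is one. We get a $0$-curve $F$ with $\beta(F)\leq2$.

Suppose that (ii) fails for $B$, and let $T_1,T_2$ be two twigs of type $[2]$ meeting it. Blowing up repeatedly the third point where $B$ meets the rest of the boundary, we make $B^2=-1$. Then $F=T_1+2B+T_2$ contracts to a $0$-curve.

In both cases $F$ is a fiber of a $\P^1$-fibration, and it has intersection number at most $2$ with the boundary. The restriction of this fibration to $S$ has general fiber $\C^1$ or $\C^*$. Its image is affine because $F$ lies in the boundary.
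\end{proof}

\subsection{Stiff boundaries}

Let $D$ be stiff. By (i) and minimality, each non-principal component has self-intersection at most $-2$, unless it is a $(-1)$-curve meeting another component twice. In particular, all twigs are admissible. For a principal component $B$ of genus $g$ put
\[
\chi(B)=2-2g-e(B)-\sum_T\Big(1-\frac1{d(T)}\Big).
\]
Here $T$ runs over the twigs meeting $B$, and $e(B)$ is the number of the other points of $B\cap(D-B)$.

\begin{lem}[three types]\label{lem:types}
A stiff boundary $D$ which is not exceptional is of one of the following types.
\begin{enumerate}
\item \emph{Hyperbolic:} $\chi(B)<0$ for some principal component $B$.
\item \emph{Nilpotent:} $D$ consists of one principal component $B$ and twigs, and $\chi(B)=0$.
\item \emph{Flat:} $D$ is a cycle of two rational curves with self-intersections $-1$ and $-k$, where $k\in\{1,2,3\}$.
\end{enumerate}
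\end{lem}
\begin{proof}
We use repeatedly that $D$ is not negative semidefinite. If $D$ has no principal component, it follows that $D$ is a cycle containing a $(-1)$-curve. This cycle has two components, and $k\leq3$.

Assume that there are principal components and that they all have $\chi\geq0$. Note that
\begin{equation}\label{eq:fork}
\text{if $\chi(B)\geq0$ and $e(B)\geq1$, then $B$ is rational, $e(B)=1$, and its twigs are $[2],[2]$.}
\end{equation}
If this is the case for all principal $B$, then $D$ consists of two of them, their twigs, and a possibly empty chain joining them. By (ii) all self-intersection numbers are at most $-2$. The graph is an affine Dynkin diagram, so $D$ is negative semidefinite; a contradiction.

Hence $e(B)=0$ for some $B$, and $D$ consists of $B$ and its twigs. If $\chi(B)>0$ then $B$ is rational and there are three twigs, with discriminants $(2,2,m)$ because $D$ is not exceptional. Then $D$ is negative definite by (ii); a contradiction.
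\end{proof}

In the nilpotent case let $(\bar X,\bar D)$ be obtained from $(X,D)$ by contracting the twigs. In the hyperbolic case we contract all components except the principal ones with $\chi<0$. By \eqref{eq:fork}, each connected contracted divisor is an admissible chain, a $(-1)$-curve meeting one component twice, or an admissible fork with two twigs $[2]$ which is attached at its third end. The resulting singularities are the log canonical ones described in \cite[Theorem 9.6]{Kaw}, cf.\ \cite[Theorem 4.15]{KM}. Thus near each point of $\bar D$ the pair $(\bar X,\bar D)$ has a chart
\begin{equation}\label{eq:charts}
(\C^2,\{w_1=0\})/G\quad\text{or}\quad(\C^2,\{w_1w_2=0\})/G,
\end{equation}
where $G$ is a finite group acting freely outside the origin. At the image of a twig $T$ the chart is of the first kind and $G$ is cyclic of order $d(T)$. At the images of the points counted by $e(B)$ it is of the second kind.

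\subsection{Tails and Brody sequences}\label{sec:tails}

Write $\zeta=e^{-s}$ and $t=\Re s$. A \emph{tail} in $S$ is a $2\pi i$-periodic holomorphic map $c\colon\{t>0\}\to S$ which tends to infinity as $t\to\infty$. Its \emph{loop} is the image of a circle $\{t=\mathrm{const}\gg0\}$. We call $c$ \emph{meromorphic} if, as a function of $\zeta$, it extends holomorphically to a map from the disc to $X$. We freely replace $c(s)$ by $c(ms+t_0)$, where $m\geq1$ is an integer and $t_0>0$.

\begin{lem}[criteria of algebraicity]\label{lem:alg}\leavevmode
\begin{enumerate}
\item\label{it:mean} A tail $c$ is meromorphic if the mean of a height over the circle $\Re s=t$ is $O(t)$.
\item\label{it:discs} Let $(X',D')$ be a completion of a normal affine surface $S'$ and let $\Phi\colon S'\to S$ be a biholomorphism. Assume that $\Phi$ is meromorphic on every small disc transversal to $D'$ at a smooth point. Then $\Phi$ is an algebraic isomorphism.
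\end{enumerate}
\end{lem}
\begin{proof}
Let $f\in\C[S]$. In \ref{it:mean}, the principal part of $f\circ c$ is an entire function of $1/\zeta$ with Nevanlinna characteristic $O(\log r)$, hence a polynomial.

In \ref{it:discs}, write $f\circ\Phi=\sum_k a_k(z)w^k$ near a smooth point of $D'=\{w=0\}$. For every $z$, we have $a_k(z)=0$ for $k\ll0$. One bound works for uncountably many $z$, hence for all $z$. So $f\circ\Phi$ is meromorphic off the nodes of $D'$, and thus on $X'$. It is therefore a regular function on $S'$. Finally, a bijective morphism onto a normal variety is an isomorphism.
\end{proof}

We say that two holomorphic maps $u,v$ from Riemann surfaces to a complex surface \emph{cross} if the set $\{(s,s'):u(s)=v(s')\}$ has an isolated point. If $u$ and $v$ are nonconstant and do not cross, then their germs at $s$ and $s'$ have the same image whenever $u(s)=v(s')$. A tail is \emph{simple} if it does not cross itself. An injective punctured disc gives a simple tail. Simplicity is preserved by the above reparametrizations and by lifting to unramified covers.

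Let $\rho(s)$ be the \emph{speed} of a tail $c$ with respect to some metric near infinity. A \emph{Brody sequence} for $c$ is a sequence of maps
\[
c_j(s)=c\big(s_j+s/\rho(s_j)\big),\qquad \Re s_j\to\infty,\qquad \rho(s_j)\Re s_j\to\infty,
\]
whose speeds $\rho_j$ satisfy $\rho_j\leq1+o(1)$ on compact subsets of $\C$. Note that $\rho_j(0)=1$.

\begin{lem}[cf.\ \cite{Bro}]\label{lem:Brody}
If $t\rho$ is unbounded as $t\to\infty$, then $c$ has a Brody sequence.
\end{lem}
\begin{proof}
Choose points $a_j$ with $\Re a_j\to\infty$ at which $t\rho\to\infty$. On the disc with center $a_j$ and radius $r_j=\frac12\Re a_j$ put
\begin{equation}\label{eq:W}
W_j(s)=(r_j^2-|s-a_j|^2)/r_j.
\end{equation}
Let $s_j$ be a maximum point of $W_j\rho$. Then $W_j(s_j)\rho(s_j)\to\infty$. Since $W_j$ is $2$-Lipschitz, after rescaling we have $W_j/W_j(s_j)\to1$ on compact sets. This gives the bound on $\rho_j$.
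\end{proof}

\subsection{Affine models at infinity}\label{sec:models}

For nilpotent and flat boundaries we construct the following data.
\begin{itemize}[leftmargin=*]
\item A domain $\Omega\subseteq\C^2$ with a base point, a positive function $\phi$ and a Hermitian metric $h$.
\item A Lie group $H$ of complex affine maps preserving $\phi$ and $h$, and a cocompact lattice $\Gamma\subseteq H$.
\item A group $A$ of complex affine isometries of $h$, which is transitive on $\Omega$, normalizes $H$ and multiplies $\phi$ by constants. In particular, $h$ is complete.
\item A diffeomorphism between $\{\phi>r\}/\Gamma$ and a finite unramified cover of a punctured neighborhood of $D$, under which $\phi$ is comparable with a height.
\end{itemize}
This diffeomorphism gives $\{\phi>r\}$ a second complex structure, which we call the \emph{true} one.

\begin{constr}[nilpotent type]\label{constr:N}
Since $\chi(B)=0$, the orbifold $\bar D$ has a finite orbifold cover by an elliptic curve $E=\C/\Lambda$. It extends to a cover $Y$ of a tubular neighborhood of $\bar D$ in $\bar X$. By \eqref{eq:charts}, $Y$ is smooth and the cover is unramified off $E$. We have $E^2>0$ because $D$ is not negative semidefinite.

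Let $\cN$ be the normal bundle of $E$. By the Appell--Humbert theorem, after scaling the coordinate $z$ of $\C$, the bundle $\cN$ is the quotient of $\C^2$ by maps
\[
(z,w)\mapsto(z+\lambda,\ \epsilon_\lambda e^{2\bar\lambda z+|\lambda|^2}w),\qquad\lambda\in\Lambda,\quad|\epsilon_\lambda|=1.
\]
Put $y=-\log w$. Then $\cN\setminus E=\C^2/\Gamma$, where $\Gamma$ is a cocompact lattice in the Heisenberg group
\[
H=\{(z,y)\mapsto(z+\lambda,\ y-2\bar\lambda z-|\lambda|^2+i\tau):\ \lambda\in\C,\ \tau\in\R\}.
\]
We define
\[
\phi=|z|^2+\Re y,\qquad\Omega=\{\phi>0\},\qquad\eta=dy+2\bar z\,dz,\qquad h=\frac{|dz|^2}{\phi}+\frac{|\eta|^2}{\phi^2}.
\]
The group $H$ preserves $dz$ and $\eta$, and it is transitive on each level set of $\phi$. We have $d\phi=\Re\eta$. Let $A$ be generated by $H$ and the dilations $(z,y)\mapsto(az,a^2y)$, $a>0$. The base point is $(0,1)$.

Cover $E$ by finitely many open sets of $Y$, with holomorphic maps to $\cN$ which induce the identity on $E$ and on its normal bundle. For two such maps, the differences of the coordinates $z$, and of the coordinates $y$, are holomorphic and vanish on $E$. Since $\Gamma$ acts by affine maps, we can average these maps in the coordinates $(z,y)$ using a partition of unity. We get a smooth map to $\cN$ which still induces the identity on $E$ and on its normal bundle. So it is a diffeomorphism near $E$.

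The function $e^{-\phi}$ becomes the norm of the canonical section of $\mathcal O_Y(E)$ in a smooth metric. Hence $dd^c\phi$, computed in the true structure, extends smoothly across $E$.
\end{constr}

\begin{constr}[flat type]\label{constr:F}
On the infinite cyclic cover of a tubular neighborhood of $D$, the preimage of $D$ is a chain $\hat D=\sum_{i\in\Z}D_i$. The deck transformation $\tau$ maps $D_i$ to $D_{i+2}$. Starting from a basis $v_0,v_1$ of $\Z^2$, define $v_i$ by
\[
v_{i-1}+v_{i+1}=-D_i^2\,v_i.
\]
Then $v_{i+2}=Mv_i$ for some $M\in\mathrm{SL}_2(\Z)$ of trace $k-2$. For $k=1,2,3$, the order of $M$ is $n=3,4,6$, and the $v_i$ are the $2n$ roots of $A_2$, $B_2$, $G_2$, respectively, in their cyclic order. They span the fan of a smooth toric completion $Z$ of $\bT=(\C^*)^2$. The group $\langle M\rangle$ acts freely near $Z\setminus\bT$.

For a character $m$ of $\bT$, the line bundle $\mathcal O(-\sum\langle m,v_i\rangle D_i)$ has degree zero on each $D_i$. So its restriction to $\hat D$ has a trivialization, unique up to a scalar. Local extensions of this trivialization are meromorphic functions with divisor $\sum\langle m,v_i\rangle D_i$. Taking them for a basis of characters, we get local holomorphic maps to $Z$. Two such maps differ by a $\bT$-valued holomorphic factor equal to $1$ on $\hat D$.

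If $m,m'$ is the basis dual to $v_i,v_{i+1}$, then $m$ pulls back to a function vanishing simply along $D_i$, and $m'$ pulls back to a function of degree one on $D_i$. Hence our maps are local biholomorphisms along $\hat D$, and they restrict to the universal cover $\hat D\to Z\setminus\bT$. By the uniqueness of the trivializations, $\tau$ corresponds to $M$ followed by a translation of $\bT$. Since $M-1$ is surjective on $\bT$, we can choose the scalars so that this translation is trivial. Averaging in logarithmic coordinates, as before, gives a diffeomorphism between neighborhoods of infinity in $S$ and in $\bT/\langle M\rangle$.

Put $\sigma=e^{2\pi i/n}$; note that $\sigma^2\neq1$. Choose an $\R$-linear isomorphism $l\colon\R^2\to\C$ with $l\circ M=\sigma l$. Let $p,q$ be the complex linear extensions of $l/2$, $\bar l/2$ to the Lie algebra $\C^2$ of $\bT$. In these coordinates $\bT/\langle M\rangle=\C^2/\Gamma$, where $\Gamma$ is the subgroup of
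\[
H=\{(p,q)\mapsto(\sigma^mp+\lambda,\ \bar\sigma^mq-\bar\lambda):\ m\in\Z,\ \lambda\in\C\}
\]
obtained by restricting $\lambda$ to a lattice $\Lambda\subseteq\C$. We define
\[
x=p+\bar q,\qquad\phi=|x|,\qquad\Omega=\{x\neq0\},\qquad h=\frac{|dp|^2+|dq|^2}{|x|^2}.
\]
On $\bT$ we have $x=l(\log|z_1|,\log|z_2|)$, so $\phi$ is a height. Let $A$ consist of the maps $(p,q)\mapsto(ap+\lambda,\bar aq-\bar\lambda)$, where $a\in\C^*$ and $\lambda\in\C$. The base point is $(1,0)$.
\end{constr}

In both constructions, averaging changes the affine coordinates by a smooth multiple of a local equation of the boundary. This gives the following estimate. Let $a\in\Omega$ have a large height $L$; in the nilpotent case, move it by $\Gamma$ so that $z(a)$ is bounded. Then, on a Euclidean ball of fixed radius around $a$,
\begin{equation}\label{eq:AH}
\text{the affine coordinates are $O(e^{-\delta L})$-close in $C^3$ to true holomorphic coordinates.}
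\end{equation}

\begin{lem}[local loops]\label{lem:pi1}\leavevmode
\begin{enumerate}
\item In the nilpotent case $\pi_1^\infty(S)$ is not virtually abelian. The following conditions on a loop are equivalent: it is local; some positive power of it lies in the center of $\Gamma$; some positive power of it has a centralizer of finite index in $\pi_1^\infty(S)$.
\item In the flat case $\pi_1^\infty(S)$ is infinite and virtually abelian. The following conditions on a loop are equivalent: it is local; $x^n$ has winding number zero along it; it has finite order in the abelianization of $\pi_1^\infty(S)$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The group $\Gamma$ has finite index in $\pi_1^\infty(S)$. Its center is generated by a small circle around $E$, and its other elements have centralizers of infinite index. By \eqref{eq:charts}, a loop near a point of $\bar D$ has a positive power which is a multiple of that circle.

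(b) The function $x^n$ makes a neighborhood of infinity a torus bundle over an annulus, with monodromy $M$. So $\pi_1^\infty(S)=\Z^2\rtimes_M\Z$. Loops near a point of $D$ lie in $\Z^2$, and those near a node fill it. Finally, $\Z^2/(M-1)\Z^2$ is finite.
\end{proof}

Let $(c_j)$ be a Brody sequence for a simple tail, with respect to a speed comparable to the one given by $h$. Put $L_j=\phi(c_j(0))$, so $L_j\to\infty$. Lift $c_j$ to a map $\tilde c_j$ to $\Omega$, with $z(\tilde c_j(0))$ bounded in the nilpotent case. Choose $A_j\in A$ sending $\tilde c_j(0)$ to the base point, and put
\[
u_j=A_j\circ\tilde c_j,\qquad\Gamma_j=A_j\Gamma A_j^{-1}\subseteq H.
\]

\begin{lem}[limits of simple tails]\label{lem:limit}
After passing to a subsequence, the following hold.
\begin{enumerate}
\item\label{it:conv} On every fixed disc, $u_j$ is $O(e^{-\delta L_j})$-close in $C^1$ to a holomorphic map to $\C^2$. The $u_j$ converge in $C^1$ on compact sets to a nonconstant holomorphic map $u\colon\C\to\Omega$.
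\item\label{it:persist} Let $\gamma_j\in\Gamma_j$ and $B_j\in\mathrm{GL}_2(\C)$. If the maps $B_j(u_j(s')-\gamma_ju_j(s))$ converge uniformly on an open subset of $\C^2$ to a holomorphic map, then this limit has no isolated zero.
\item\label{it:nocross} The maps $u$ and $g\circ u$ do not cross for any $g\in H$.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{it:conv} Since $h$ is complete, on a fixed disc the $u_j$ stay in a compact subset of $\Omega$ and have bounded derivatives. So $\tilde c_j$ has height at least $L_j/C$ and Euclidean derivative at most $L_j^C$. The same polynomial bound holds for the linear parts of $A_j$, of the elements of $\Gamma$ needed to apply \eqref{eq:AH}, and of their inverses.

It follows that, after increasing $C$, every disc of radius $L_j^{-C}$ is mapped into one of the balls in \eqref{eq:AH}. By Cauchy's estimates, the first three derivatives of the true coordinates of $\tilde c_j$ are polynomially bounded in $L_j$. Hence $\bar\partial u_j=O(e^{-\delta L_j})$ in $C^2$. Subtracting from $u_j$ the Cauchy transform of $\bar\partial u_j$, cut off on a larger disc, gives the first claim. The second follows from Montel's theorem, and $u$ is nonconstant because $\rho_j(0)=1$.

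\ref{it:persist} An isolated zero of a holomorphic map $\C^2\to\C^2$ has positive degree. So for $j\gg0$, the solutions of $u_j(s')=\gamma_ju_j(s)$ in a small open ball around it form a nonempty compact set. Since $\Gamma$ acts freely and properly discontinuously on $\Omega$, this set is open in the analytic set $\{c_j(s)=c_j(s')\}$. Being compact and analytic, it is finite. So $c$ crosses itself; a contradiction.

\ref{it:nocross} The map $A_j$ is an element of $H$ followed by a linear map which tends to zero. Conjugation by the former leaves $\Gamma$ uniformly cocompact in $H$: it is bounded in the nilpotent case, and it is a Euclidean isometry in the flat case. Conjugation by the latter contracts the identity component of $H$. Therefore, every $g\in H$ is a limit of elements $\gamma_j\in\Gamma_j$. Now apply \ref{it:persist} with $B_j=\mathrm{id}$.
\end{proof}

\section{Proof of Theorem \ref{thm:Picard}}\label{sec:Picard}

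The loop of a meromorphic tail is clearly local. The converse, for simple tails, is contained in Propositions \ref{prop:H}, \ref{prop:N} and \ref{prop:F}. The last two also bound the growth of an arbitrary simple tail, which we will need in Section \ref{sec:proof}. All estimates on tails are meant for $t\gg0$.

\subsection{Hyperbolic boundaries}

This case does not use simplicity. The argument goes back to Green \cite{Gre}; compare also \cite{NS}.

\begin{prop}\label{prop:H}
If $D$ is hyperbolic, then every tail in $S$ is meromorphic.
\end{prop}
\begin{proof}
Let $\rho$ be the speed of a tail $c$ in a Hermitian metric near $\bar D$ which is smooth in the charts \eqref{eq:charts}. Suppose that $c$ has a Brody sequence $(c_j)$. A subsequence converges to a holomorphic map $u\colon\C\to\bar D$. The $c_j$ avoid $\bar D$, so they lift locally to the charts, and hence so does $u$. The lift at $0$ has speed $1$, so $u$ is not constant.

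In a chart of the second kind, each coordinate of a lift of $u$ vanishes either identically or nowhere, by Hurwitz's theorem. So the lift misses the origin. Therefore, $u$ maps $\C$ to a single component $B$, omits the $e(B)$ marked points, and over the point of each twig $T$ has multiplicities divisible by $d(T)$. Since $\chi(B)<0$, the universal cover of this orbifold is a disc. Thus $u$ is constant; a contradiction.

By Lemma \ref{lem:Brody} we get $\rho\leq C/t$. Let $e^{-\phi}$ be the norm of the canonical section of a Cartier multiple of $\bar D$, in a metric which is smooth in the charts. Then $\phi$ is a height, and $|\Delta(\phi\circ c)|\leq C\rho^2\leq C/t^2$. So the circular mean of $\phi\circ c$ has bounded derivative, and Lemma \ref{lem:alg}\ref{it:mean} applies.
\end{proof}

\subsection{Nilpotent boundaries}

We use the notation of Construction \ref{constr:N}.

\begin{lem}\label{lem:N}
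Every nonconstant holomorphic map $u\colon\C\to\Omega$ crosses $g\circ u$ for some $g\in H$.
\end{lem}
\begin{proof}
Suppose the contrary and write $u=(z,y)$. The function $z$ is not constant, since otherwise $\Re y$ would be bounded below and $y$ would be constant too. So a small piece of $u$ is a graph $y=P(z)$.

Let two of its points, over $z_1$ and $z_2$, have the same height. Then some $g\in H$ maps the first to the second, and by assumption it matches the two germs of the graph. The image of the graph of $P$ under $g$ is the graph of $P(z-\lambda)-2\bar\lambda z+\mathrm{const}$, where $\lambda=z_2-z_1$. Hence
\begin{equation}\label{eq:jets}
P''(z_1)=P''(z_2),\qquad P'(z_1)+2\bar z_1=P'(z_2)+2\bar z_2.
\end{equation}
By the first equality, $P''$ is constant along a level arc of $R(z)=|z|^2+\Re P(z)$. Thus $P$ is a polynomial of degree at most two, and $y=P(z)$ holds on all of $\C$.

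The function $z$ has dense image, so the real quadratic polynomial $R$ is non-negative. It therefore has a minimum point $z_0$, and it is symmetric about $z_0$. Take a general $z_1$ and put $z_2=2z_0-z_1$. Both are values of $z$, and $R(z_1)=R(z_2)$. The gradients of $R$ at these points are opposite and nonzero. This contradicts the second equality in \eqref{eq:jets}, which says that they are equal.
\end{proof}

\begin{prop}\label{prop:N}
Let $D$ be nilpotent and let $c$ be a simple tail. Then $\phi\circ c\leq t^C$. If the loop of $c$ is local, then $c$ is meromorphic.
\end{prop}
\begin{proof}
Replacing $s$ by a multiple, we lift $c$ to $Y\setminus E$. We omit $c$ from the notation for pullbacks. By Lemmas \ref{lem:limit} and \ref{lem:N}, $c$ has no Brody sequence for $h$. So Lemma \ref{lem:Brody} gives
\begin{equation}\label{eq:Nspeed}
|dz|\leq C\sqrt\phi/t,\qquad|\eta|\leq C\phi/t.
\end{equation}
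In particular $|d\log\phi|\leq C/t$, which proves the first claim.

Assume that the loop is local. By Lemma \ref{lem:pi1} we can assume that it is central in $\Gamma$, so $z$ is a function on the cylinder $\{t>0\}/2\pi i\Z$. By \eqref{eq:AH} and \eqref{eq:Nspeed},
\[
|\bar\partial z|\leq Ce^{-\delta\phi}(|dz|+|\eta|)\leq C/t,
\]
so $\bar\partial z$ is square integrable. Let $I(t)$ be the integral of $|\partial z|^2+|\bar\partial z|^2$ over the part $\{1\leq\Re s\leq t\}$ of the cylinder. By Stokes' theorem, the integral of the Jacobian $|\partial z|^2-|\bar\partial z|^2$ over this part is, up to a constant, the signed area enclosed by the loop $z|_{\Re s=t}$. By Wirtinger's inequality this area is at most $CI'(t)$. Therefore,
\[
I(t)\leq C+CI'(t).
\]
If $I$ were unbounded, it would grow exponentially. But it grows at most polynomially, by \eqref{eq:Nspeed} and the first claim. Hence $|dz|^2$ is integrable.

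Since $dd^c\phi$ is smooth on $Y$, we have $|\Delta\phi|\leq C(|dz|^2+e^{-2\phi}|\eta|^2)$ on the cylinder. The right-hand side is integrable. So the circular mean of $\phi$ is $O(t)$, and Lemma \ref{lem:alg}\ref{it:mean} applies.
\end{proof}

\subsection{Flat boundaries}

We use the notation of Construction \ref{constr:F}. Here some limit curves do exist.

\begin{lem}\label{lem:F}
Let $u=(p,q)\colon\C\to\Omega$ be a nonconstant holomorphic map which does not cross $g\circ u$ for any $g\in H$. Then $p$ or $q$ is constant.
\end{lem}
\begin{proof}
Suppose that neither is constant and put $G=q'/p'$. If $x(s')=\sigma^mx(s)$, then some element of $H$ with linear part $(\sigma^m,\bar\sigma^m)$ maps $u(s)$ to $u(s')$. It matches the germs, hence their tangent lines. Thus
\begin{equation}\label{eq:G}
x(s')=\sigma^mx(s)\quad\Longrightarrow\quad G(s')=\sigma^{-2m}G(s).
\end{equation}

Suppose that $G$ is not constant. By Picard's theorem there is a point $s_0$ where $|G|=1$, $G'\neq0$ and $p'\neq0$. The Jacobian $|p'|^2(1-|G|^2)$ of the map $x\colon\C\to\C$ takes both signs near $s_0$. So $x$ is not injective on any neighborhood of $s_0$. Since $G$ is injective near $s_0$, this contradicts \eqref{eq:G} for $m=0$.

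Hence $G\in\C^*$ is constant, and the image of $u$ is a complex line with at most one point removed. So the image of $x$ is, up to one point, the whole plane or a real line. Since $\sigma\neq\pm1$, the plane or line meets its rotation by $\sigma$. In the case of a real line no point is actually omitted, because the fibers of $x$ on the complex line are infinite. Thus $x(s')=\sigma x(s)$ has a solution. This contradicts \eqref{eq:G} for $m=1$, as $\sigma^2\neq1$.
\end{proof}

From now on we measure the speed of a tail by
\[
\rho=\frac{\big(|\partial p/\partial s|^{1/2}+|\partial q/\partial s|^{1/2}\big)^2}{|x|}.
\]
This expression is invariant under $A$ and under exchanging $p$ with $q$. By \eqref{eq:AH} it is comparable to the speed in $h$. The square roots are needed in Lemma \ref{lem:mean}. Put $\ell=\log\phi$, so $|d\ell|\leq C\rho$.

Let $(c_j)$ be a Brody sequence for a simple tail. By Lemmas \ref{lem:limit} and \ref{lem:F}, after possibly exchanging the roles of $p$ and $q$, its limit has $q=0$. Then $p=x$ has no zeros, $|p'/p|\leq1$, and equality holds at $0$. By Liouville's theorem, after a rotation of the variable $s$,
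\begin{equation}\label{eq:exp}
u(s)=(e^s,0).
\end{equation}

For a function $f$, let $\cM f$ be its mean over the circle $|s|=4$ minus $f(0)$. The next lemma plays the role of a negative upper bound on curvature.

\begin{lem}[a mean value inequality]\label{lem:mean}
Let $(c_j)$ be a Brody sequence for a simple tail and put $\ell_j=\ell\circ c_j$. Let $\psi$ be one of the functions $-\log\ell$, $1/\ell$ of the variable $\ell$. Then along a subsequence
\[
\cM\big(\log\rho_j+\psi(\ell_j)\big)\geq\psi''(\ell_j(0))>0.
\]
\end{lem}
\begin{proof}
We can assume that \eqref{eq:exp} holds. Then $\ell_j-\ell_j(0)\to\Re s$, and the mean of $(\Re s)^2$ over our circle is $8$. Since $|\psi'|\leq1$, Taylor's formula gives
\[
\cM\psi(\ell_j)\geq-|\cM\ell_j|+3\psi''(\ell_j(0))\quad\text{for }j\gg0.
\]
We have $\ell_j(0)=\log L_j$, so $L_j^{-1/2}=o(\psi''(\ell_j(0)))$. Thus it suffices to prove that along a subsequence
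\begin{equation}\label{eq:goal}
\cM\log\rho_j-|\cM\ell_j|\geq-CL_j^{-1/2}.
\end{equation}

By Lemma \ref{lem:limit}\ref{it:conv}, up to an exponentially small error we can compute the left-hand side for a holomorphic map $(p_j,q_j)$ approximating $u_j$ on $\{|s|\leq5\}$, with $q_j(0)=0$. The functions $p_j$ and $p_j'$ have no zeros there, and $G_j=q_j'/p_j'$ tends to $0$ uniformly. Let $\mu_j$ be the mean of $|G_j|^{1/2}$ over $|s|=4$. By subharmonicity, $|G_j(0)|^{1/2}\leq\mu_j$.

The circular means of $|q_j'|$ increase with the radius. So the mean of $|q_j|$ over $|s|=4$ is at most four times that of $|q_j'|$, hence at most $C\mu_j\sup|G_j|^{1/2}=o(\mu_j)$. Since $\log|p_j|$ is harmonic, we get
\[
\cM\ell_j=\cM\log|1+\bar q_j/p_j|=o(\mu_j).
\]
Up to a constant, $\log\rho_j=\log|p_j'|-\ell_j+2\log(1+|G_j|^{1/2})$, and the first term is harmonic. Therefore,
\[
\cM\log\rho_j-|\cM\ell_j|\geq2\big(\mu_j-|G_j(0)|^{1/2}\big)-o(\mu_j).
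\]
This gives \eqref{eq:goal} along a subsequence, unless
\begin{equation}\label{eq:bad}
L_j\mu_j^2\to\infty\quad\text{and}\quad|G_j(0)|^{1/2}/\mu_j\to1.
\end{equation}

Suppose that \eqref{eq:bad} holds and put $\epsilon_j=G_j(0)$. Then $\epsilon_j\to0$ and $L_j|\epsilon_j|\to\infty$. By subharmonicity, the functions $G_j/\epsilon_j$ are locally bounded on $\{|s|<4\}$. Any limit $G$ satisfies $G(0)=1$, and all circular means of $|G|^{1/2}$ about $0$ are at most $1$. So $|G|^{1/2}$ is harmonic, which forces $G=1$. It follows that $q_j/\epsilon_j\to e^s-1$ on compact subsets of $\{|s|<4\}$. The same holds with the second coordinate of $u_j$ in place of $q_j$, because $e^{-\delta L_j}=o(|\epsilon_j|)$.

The group $\Gamma_j$ contains the maps $(p,q)\mapsto(\sigma p+\lambda,\bar\sigma q-\bar\lambda)$ for $\lambda$ in an $O(1/L_j)$-dense subset of $\C$. Choose such a map $\gamma_j$ whose parameter $\lambda_j$ satisfies $\bar\lambda_j/\epsilon_j\to1-\sigma$. In particular, $\lambda_j\to0$. With $B_j=\operatorname{diag}(1,1/\epsilon_j)$ we obtain
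\[
B_j\big(u_j(s')-\gamma_ju_j(s)\big)\longrightarrow\big(e^{s'}-\sigma e^s,\ e^{s'}-\sigma-\bar\sigma(e^s-1)\big),\qquad|s|,|s'|<4.
\]
This limit vanishes at $(s,s')=(0,2\pi i/n)$, and its Jacobian there is $1-\sigma^2\neq0$. This contradicts Lemma \ref{lem:limit}\ref{it:persist}.
\end{proof}

\begin{prop}\label{prop:F}
Let $D$ be flat and let $c$ be a simple tail. Then $\phi\circ c\leq\exp(t^C)$. If the loop of $c$ is local, then $c$ is meromorphic.
\end{prop}
\begin{proof}
We improve the bound on $\rho$ in three steps.

\smallskip
\emph{Step 1: $\rho\leq C\ell/t$.} Suppose that $t\rho/\ell\to\infty$ at some points $a_j$ with $\Re a_j\to\infty$. Define $W_j$ by \eqref{eq:W}, and let $s_j$ be a maximum point of $W_j\rho/\ell$. The maximum tends to infinity. Rescale $c$ at $s_j$ as in Section \ref{sec:tails}. On compact sets we get $\rho_j\leq(1+o(1))\ell_j/\ell_j(0)$, so $|d\log\ell_j|\leq C/\ell_j(0)\to0$. Hence $(c_j)$ is a Brody sequence.

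We have $\Delta\log W_j=-4W_j^{-2}$. So in the rescaled variable
\[
\cM\log W_j=O\big((W_j(s_j)\rho(s_j))^{-2}\big)=o\big(\ell_j(0)^{-2}\big).
\]
Lemma \ref{lem:mean} for $\psi=-\log\ell$ now gives $\cM\log(W_j\rho_j/\ell_j)>0$ for infinitely many $j$. This is impossible at a maximum point.

It follows that $|d\log\ell|\leq C/t$. Hence $\ell\leq t^C$, which is the first claim, and $\rho\leq t^C$.

\smallskip
\emph{Step 2: $\rho$ is bounded.} Suppose the contrary. By Step 1 and periodicity, the function $\log\rho+1/\ell-t/j$ attains its maximum on a fixed half-plane $\{t\geq t_0\}$ at some point $s_j$. These maxima tend to infinity, so $\rho(s_j)\to\infty$ and $\Re s_j\to\infty$. Rescaling at $s_j$ gives a Brody sequence. Since $t$ is harmonic, maximality implies $\cM(\log\rho_j+1/\ell_j)\leq0$. This contradicts Lemma \ref{lem:mean} for $\psi=1/\ell$.

\smallskip
\emph{Step 3: if the loop is local, then $\rho\leq C/t$.} By Lemma \ref{lem:pi1}, the function $\log x$ is $2\pi i$-periodic along a lift of $c$. Suppose that $c$ has a Brody sequence. Then $\log(x\circ u_j)$ has a period of modulus $2\pi\rho(s_j)$, which is bounded by Step 2. Suitable integer multiples of these periods have a nonzero limit point. So $\log(x\circ u)$ has a nonzero period. But by \eqref{eq:exp} it is injective. Hence there is no Brody sequence, and Lemma \ref{lem:Brody} applies.

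\smallskip
We now finish the proof, assuming that the loop is local. By \eqref{eq:AH}, the function $x$ is locally $O(e^{-\delta|x|})$-close in $C^2$ to a function which is pluriharmonic in the true structure. So on the cylinder
\[
|\Delta x|\leq Ce^{-\delta|x|}|x|^2\rho^2\leq C/t^2,
\]
and the circular mean of $x$ is $O(t)$. By Step 3, the oscillation of $\log x$ on the circle $\Re s=t$ is $O(1/t)$. Hence $\phi=|x|=O(t)$, and Lemma \ref{lem:alg}\ref{it:mean} applies.
\end{proof}

\begin{rem}\label{rem:sharp}
Take $S=\bT/\langle M\rangle$, which has a flat boundary. The image of $z\mapsto(z,e^z)$ for $z\to\infty$ is a non-meromorphic tail with a local loop. So Theorem \ref{thm:Picard} needs injectivity. For general $q_0$, the line $\{q=q_0\}$ maps to $S$ properly and injectively, and its tail is not meromorphic. So the condition on the loop is needed too, and the bound in Step 2 is optimal.
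\end{rem}

\section{Proof of Theorem \ref{THM}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{THM}]
The implication \ref{it:fib}$\Rightarrow$\ref{it:stiff} is Lemma \ref{lem:stiff}, \ref{it:iso}$\Rightarrow$\ref{it:aut} is trivial, and \ref{it:aut}$\Rightarrow$\ref{it:fib} is Lemma \ref{lem:shears}. It remains to prove \ref{it:stiff}$\Rightarrow$\ref{it:iso}.

Let $\Phi\colon S'\to S$ be a biholomorphism. Then $S'$ is normal, and $\Phi$ maps simple tails to simple tails. If $D$ is hyperbolic, we conclude by Proposition \ref{prop:H} and Lemma \ref{lem:alg}\ref{it:discs}. So assume that $D$ is nilpotent or flat.

We claim that $S'$ is not fibered. Suppose that $f\colon S'\to Q$ is a fibration as in Lemma \ref{lem:shears}. An algebraic curve in $S'$ dominating $Q$ has a branch along which $f$ tends to a point at infinity of $Q$. This branch gives a simple tail $c$. For integers $m\gg0$, the points $f(c(m))$ are distinct and form a closed discrete subset of $Q$. The fibers over them are closed, non-compact orbits of $\xi$. Hence there are $\tau_m\in\C$ such that $\Phi(\exp(\tau_m\xi)c(m))$ has height at least $\exp(e^m)$. Choose a holomorphic function $b$ on $Q$ with $b(f(c(m)))=\tau_m$. Then the simple tail $\Phi\circ\Psi_b\circ c$ violates the growth bound of Proposition \ref{prop:N} or \ref{prop:F}. This proves the claim.

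By Lemma \ref{lem:stiff}, a minimal boundary $D'$ of $S'$ is stiff. The homeomorphism $\Phi$ induces an isomorphism $\pi_1^\infty(S')\cong\pi_1^\infty(S)$. This group is infinite by Lemma \ref{lem:pi1}, so $D'$ is not exceptional. If $D'$ is hyperbolic, then $\Phi^{-1}$ is an algebraic isomorphism by the case already treated.

Otherwise, Lemma \ref{lem:pi1} shows that $D'$ has the same type as $D$. It also characterizes local loops in terms of the abstract group $\pi_1^\infty$, so $\Phi$ preserves them. Therefore, $\Phi$ maps each small punctured disc transversal to $D'$ to a simple tail with a local loop. This tail is meromorphic by Theorem \ref{thm:Picard}, and $\Phi$ is an algebraic isomorphism by Lemma \ref{lem:alg}\ref{it:discs}.
\end{proof}

To deduce Corollary \ref{cor:smooth} we use the following standard observation, cf.\ \cite{FKZ}.

\begin{lem}\label{lem:finite}
If $S$ is not fibered, then $\Aut(S)$ is a linear algebraic group. If moreover $S$ is smooth, then $\Aut(S)$ is finite.
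\end{lem}
\begin{proof}
Let $(X,D)$ be a minimal completion; $D$ is stiff by Lemma \ref{lem:stiff}. Suppose that $g\in\Aut(S)$ does not extend to a morphism $X\to X$. Let $\alpha\colon\hat X\to X$ be the minimal resolution of its base points. The morphism $g\circ\alpha$ contracts a superfluous $(-1)$-curve $R$ of the boundary of $\hat X$, and by minimality $\alpha$ does not contract it. So $\alpha(R)$ is a non-branching rational component of $D$ with $\alpha(R)^2\geq-1$. By (i) equality holds. Then $\alpha$ is an isomorphism near $R$, so $\alpha(R)$ is superfluous; a contradiction.

Thus $\Aut(S)$ preserves the spaces $H^0(X,mD)$. For $m\gg0$ such a space generates $\C[S]$, so $\Aut(S)$ is a linear algebraic group.

If it is infinite, it contains a copy of $\mathbb G_a$ or $\mathbb G_m$. If this subgroup has nonconstant invariants, which is always so for $\mathbb G_a$, then the quotient morphism makes $S$ fibered. Otherwise $\C[S]$ is positively graded. If $S$ is smooth, this implies $S\cong\C^2$, which is fibered too.
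\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:smooth}]
If $S$ is fibered, then $\Auth(S)$ contains the flows of all the fields $(b\circ f)\xi$ from Lemma \ref{lem:shears}. Assume that $S$ is not fibered.

We claim that $\kappa\geq0$. Otherwise, the Picard group of $S$ is finite and $S$ has a $\C^1$-fibration \cite[III.1.3.2]{Miy}, whose base must be complete. A multiple of a fiber is the divisor of a regular function. This function is invertible, hence constant, on a general fiber. So it descends to a nonconstant regular function on the base; a contradiction.

Suppose that a minimal boundary is exceptional. After contracting its twigs we get a pair $(\bar X,\bar D)$ with $\bar D$ irreducible, $\bar D^2>0$ and $(K_{\bar X}+\bar D)\cdot\bar D=-\chi(B)<0$, where $B$ is the principal component. Then no positive multiple of $K_{\bar X}+\bar D$ is linearly equivalent to an effective divisor, contrary to $\kappa\geq0$. The corollary now follows from Theorem \ref{THM} and Lemma \ref{lem:finite}.
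\end{proof}

\section{Biholomorphism type of $S_{p_1,p_2}$}\label{sec:S0}

Put $d_j=\deg p_j+1$ and $\hat p_j(t)=t^{d_j-1}p_j(t^{-1})$, so $\hat p_j(0)=1$. By \cite[Notation 5.1]{PR}, the surface $S_{p_1,p_2}\subseteq\C^4$ has equations
\[
y_1x_1^{d_1}=x_2-\hat p_1(x_1),\qquad y_2x_2^{d_2}=x_1-\hat p_2(x_2).
\]
It is fibered by $x_1$ and by $x_2$. We show that shears along these two fibrations remove all the moduli.

\begin{proof}[Proof of Theorem \ref{thm:S0}]
Surfaces with different pairs of degrees are not homeomorphic by \cite[Theorem 1.4]{PR}. For the converse, by symmetry it suffices to construct a biholomorphism $S_{p_1,p_2}\to S_{t^{d_1-1},p_2}$, that is, to replace $\hat p_1$ by $1$.

By Hermite interpolation, there is a polynomial $f(x_1)$ which is divisible by $(x_1-1)^{d_2}$ and such that $e^f\hat p_1-1$ vanishes at $0$ to order at least $d_1$. Put $x_1'=x_1$, $x_2'=e^fx_2$, and
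\[
y_1'=e^fy_1+\frac{e^f\hat p_1(x_1)-1}{x_1^{d_1}},\qquad
y_2'=e^{-d_2f}\Big(y_2+\frac{\hat p_2(x_2)-\hat p_2(e^fx_2)}{x_2^{d_2}}\Big).
\]
These functions satisfy the equations of $S_{t^{d_1-1},p_2}$, and $y_1'$ is holomorphic by the choice of $f$. The second equation of $S_{p_1,p_2}$ shows that $x_2$ divides $x_1-1$ on this surface, so $x_2^{d_2}$ divides $f$. Since $f$ divides $\hat p_2(x_2)-\hat p_2(e^fx_2)$, the function $y_2'$ is holomorphic too.

In the same way, $(x_1',x_2')\mapsto(x_1',e^{-f}x_2')$ lifts to a holomorphic map in the opposite direction. The two maps are mutually inverse over $\{x_1x_2\neq0\}$, hence everywhere.
\end{proof}

\end{document}
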